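\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Hc{\mathcal{H}}
\def\Jc{\mathcal{J}}
\def\Mc{\mathcal{M}}
\def\Sf{\mathfrak{S}}
\def\Df{\mathfrak{D}}
\def\CH{\mathrm{CH}}
\def\NS{\mathrm{NS}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}_6(\mathbb{F}_2)}
\def\ind{\mathrm{ind}}
\def\cl{\mathrm{cl}}
\def\del{\partial}
\def\ol{\overline}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Independence of the bitangent cycles]{Independence of the bitangent cycles on $K3$ surfaces attached to plane quartics}
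\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pair of bitangents of a smooth plane quartic gives two higher Chow cycles of type $(2,1)$ on the associated quartic $K3$ surface. Sato proved that they are independent in the indecomposable part when the quartic is very general. We consider the $756$ cycles given by all pairs of bitangents, and prove that they are linearly independent at every point of a Zariski open subset of the moduli space. They remain independent in the indecomposable part, except possibly at algebraic points where the Picard number jumps. The proof uses the monodromy of bitangents, the Ax--Schanuel theorem, and a height bound derived from the real regulator.
\end{abstract}
\maketitle

\section{Introduction}
For a complex $K3$ surface $X$, Bloch's higher Chow group $\CH^2(X,1)$ receives a product map from $\mathrm{Pic}(X)\otimes\C^\times$. Its cokernel $\CH^2(X,1)_\ind$ is the \textit{indecomposable part}. Configurations of rational curves provide explicit elements of this group. Two basic questions are which relations these elements satisfy, and for which members of a family new relations appear.

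Let $C$ be a smooth plane quartic, and let $X$ be the cyclic cover of $\P^2$ of degree 4 branched along $C$, with covering automorphism $\sigma$. This $K3$ surface was studied by Kond\=o (\cite{Kon00}). Its Picard number is at least 8, with equality for very general $C$. Sato (\cite{Sat24}) constructed a cycle $\xi\in\CH^2(X,1)$ from two bitangents of $C$, and proved that $\xi$ and $\sigma_*\xi$ generate a subgroup of rank 2 in $\CH^2(X,1)_\ind$ for very general $C$. Sreekantan (\cite{Sre24}) extended the construction to double covers of del Pezzo surfaces, and proved the generic indecomposability of each cycle by computing its boundary. Like the results for other families in \cite{MS23} and \cite{Sat25}, these concern very general members, so a countable union of hypersurfaces is left out.

The 378 pairs of bitangents give 756 cycles up to sign, which we call the \textit{bitangent cycles}. We normalize them so that $\sigma^2$ acts on them by $-1$. We prove the following.

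\begin{thm}[Theorem \ref{main}]\label{intro}
There is a non-empty Zariski open subset $U$ of the moduli space of smooth plane quartics such that the following hold for every $C\in U(\C)$.
\begin{enumerate}[\rm(1)]
\item The $756$ bitangent cycles are linearly independent in $\CH^2(X,1)\otimes\Q$.
\item If $X$ has Picard number $8$, or if $C$ cannot be defined over $\ol\Q$, they generate a subgroup of rank $756$ in $\CH^2(X,1)_\ind$.
\end{enumerate}
\end{thm}

This improves Sato's theorem in two ways. The rank 2 is replaced by 756, the largest value that the construction allows. The very general points are replaced by a Zariski open set, from which at most countably many \textit{points} are removed in (2). The theorem also applies over number fields. For example, the rank is 756 for a set of density one of quartic forms with integer coefficients (Corollary \ref{galois}).

Some closed subset has to be removed, since there are relations on bielliptic quartics (Remark \ref{bielliptic}). The best possible statement would therefore be (2) for all $C\in U(\C)$. We do not prove this. At an algebraic point with Picard number greater than 8, we cannot exclude that a non-zero combination of the cycles is decomposable. Also, our proof does not make $U$ explicit.

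The proof has three parts. First, we show that the cycles have independent cohomology classes in the family. We combine Sreekantan's boundary computation with an irreducibility property of the monodromy of bitangents.

Second, we show that the curves along which a relation holds are not Zariski dense. This settles the transcendental points. The argument is an application of the Ax--Schanuel theorem of the kind found in \cite{BU24}, \cite{KT24} and \cite{GZ26}.

The third and main part concerns algebraic points. Suppose that a generic sequence of such points carries relations. After scaling, the relations converge to a real combination $a$ of the cycles. Let $r_a$ be its real regulator. We show that $\sqrt{1+\|r_a\|^2}$ is plurisubharmonic, and strictly so somewhere, and we deduce that the points have bounded height. Their Galois conjugates accumulate on the zero set of $r_a$, which is too small for this to happen with bounded height. The height bound is an analogue of Silverman's specialization theorem (\cite{Sil83}). The plan of bounding the height first goes back to Bombieri, Masser and Zannier (\cite{BMZ99}), and the use of compactness in the space of real relations follows Habegger's work on tori (\cite{Hab09}).

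Section 2 collects known results. In Section 3, we define the cycles, state the main theorem and prove independence in the family. Section 4 treats transcendental points. In Section 5, we study the real regulator. In Section 6, we treat algebraic points and finish the proof.

\section{Preliminaries}
\subsection{Higher Chow cycles}
For a smooth variety $X$, an element of $\CH^2(X,1)$ (\cite{Blo86}) is represented by a sum $\sum_j(C_j,g_j)$, where $g_j$ is a non-zero rational function on a prime divisor $C_j$ and $\sum_j\mathrm{div}(g_j)=0$. For $X$ projective over $\C$, the decomposable cycles are those which can be written with all $g_j$ constant. A subscript $\Q$ means tensoring with $\Q$. By norms and specialization, an extension of the base field induces an injection on $\CH^2(X,1)_\Q$.

\subsection{Kond\=o's $K3$ surfaces}\label{kondo}
Let $\Fc$ be the space of quartic forms $f(Z_0,Z_1,Z_2)$ defining a smooth curve $C$, and let $\Mc=\Fc/\mathrm{GL}_3$ be the moduli space. For $f\in\Fc$, let $X\subset\P^3$ be the surface $W^4=f$ and $\pi:X\to\P^2$ the projection. Let $\sigma$ be the automorphism $W\mapsto iW$, where $i=\sqrt{-1}$, and put $\iota=\sigma^2$.

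We recall some facts from \cite{Kon00}. The quotient $X/\iota$ is a del Pezzo surface of degree 2, and $H^2(X,\Z)^\iota$ is the pull-back of its Picard group, of rank 8. Let $H$ be the $(-1)$-eigenspace of $\iota^*$ in $H^2(X,\Q)$. The cup product $\pair{\ }{\ }$ has signature $(2,12)$ on $H$. We write
\[
H_\C=H_+\oplus H_-,\qquad u=u^++u^-
\]
for the decomposition into the $(\pm i)$-eigenspaces of $\sigma^*$. These spaces are isotropic and dual to each other. Their Hodge numbers $(h^{2,0},h^{1,1},h^{0,2})$ are $(1,6,0)$ and $(0,6,1)$, respectively. The period map identifies $\Mc$ with a Zariski open subset of an arithmetic quotient of the ball in $\P(H_+)$.

The \textit{algebraic monodromy group} of a local system is the identity component of the Zariski closure of its monodromy, taken over $\C$. By Borel's density theorem, the algebraic monodromy group of $H$ in any family dominating $\Mc$ is $\SL(H_+)\simeq\SL_7$.

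\subsection{The Ax--Schanuel theorem}
Our variations of mixed Hodge structure come from geometry. Hence they are graded-polarizable and admissible, and they have an integral structure. We use the following consequence of the theorem of Gao--Klingler and Chiu (\cite{GK21} Theorem 1.1, \cite{Chi21}; see also \cite{BT22} Theorem 1.1).

\begin{thm}\label{AS}
Let $\Ec$ be such a variation on a smooth irreducible quasi-projective variety $Y$, with algebraic monodromy group $G$. Let $B\subset Y(\C)$ be a Zariski dense, locally closed complex submanifold isomorphic to a ball. In a flat trivialization over $B$, the Hodge filtrations at the points of $B$ lie in one $G$-orbit $O$ in the flag variety. Any Zariski closed subset of $O$ containing all of them has codimension at most $\dim Y-\dim B$.
\end{thm}

To estimate codimensions, we need many translations in $G$. Consider an extension $0\to\Hc\to\Ec\to V\to0$ of complex local systems on $Y$, with $\Hc$ semisimple and $V$ constant. Let $G$ be the algebraic monodromy group of $\Ec$ at a point $y$. The subgroup $G_u$ acting trivially on $\Hc_y$ is a linear subspace of $\mathrm{Hom}(V,\Hc_y)$. For $a\in V$, the set $G_u(a)$ of its values at $a$ is a $G$-submodule of $\Hc_y$.

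\begin{lem}\label{transl}
Let $\Hc'$ be a direct summand of $\Hc$ which is irreducible under $G$. If the class of $a$ in $H^1(Y,\Hc')$ is non-zero, then $G_u(a)$ projects onto $\Hc'_y$. Hence $G_u(a)$ projects onto any direct sum of pairwise non-isomorphic $G$-modules of this kind.
\end{lem}
\begin{proof}
If the projection is zero, the cocycle $G\to\Hc'_y$ defined by $a$ factors through the reductive group $G/G_u$, so it is a coboundary. Then the class of $a$ vanishes on a finite cover of $Y$, hence on $Y$.
\end{proof}

\section{The bitangent cycles}
\subsection{Construction of the cycles}
A \textit{marked pair} for $f\in\Fc$ is a triple $(l,l',Q)$, where $l\ne l'$ are bitangents of $C$ and $Q\in\pi^{-1}(l\cap l')$. Since $l\cap l'\notin C$, the marked pairs form an \'etale cover of $\Fc$ of degree $28\cdot27\cdot4$. Let $V$ be the $\Q$-vector space generated by the marked pairs, with the relations
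\[
(l',l,Q)=-(l,l',Q)=(l,l',\iota Q).
\]
It has dimension 756. We let $i$ act by $(l,l',Q)\mapsto(l,l',\sigma^{-1}Q)$. Then $V$ is a direct sum of 378 lines over $\Q(i)$, one for each unordered pair of bitangents. We write $V_\C=V_+\oplus V_-$ for the eigenspace decomposition.

A bitangent meeting $C$ at only one point is an \textit{inflection bitangent}. Let $\Fc^\circ\subset\Fc$ and $\Mc^\circ\subset\Mc$ be the open subsets where there is none. For $f\in\Fc^\circ$, the inverse image of a bitangent consists of two smooth conics, each stable under $\iota$. Let $E\subset\pi^{-1}(l)$ and $E'\subset\pi^{-1}(l')$ be the conics through $Q$. They meet transversally at $Q$ and $\iota Q$. Take functions $g$ on $E$ and $g'$ on $E'$ with $\mathrm{div}(g)=\iota Q-Q=-\mathrm{div}(g')$. The cycle of \cite{Sat24} is $(E,g)+(E',g')$.

\begin{defn}
The \textit{bitangent cycle} of $(l,l',Q)$ is
\[
\xi(l,l',Q)=\tfrac12(E,g/\iota^*g)+\tfrac12(E',g'/\iota^*g')\in\CH^2(X,1)_\Q .
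\]
\end{defn}

It does not depend on $g$ and $g'$. It differs from Sato's cycle by a decomposable cycle, because $g\cdot\iota^*g$ and $g'\cdot\iota^*g'$ are constant. We obtain a linear map $\xi:V\to\CH^2(X,1)_\Q$ under which $i$ corresponds to $\sigma^*$.

\begin{thm}\label{main}
There is a non-empty Zariski open subset $U\subset\Mc^\circ$ such that the following hold for every $C\in U(\C)$.
\begin{enumerate}[\rm(1)]
\item The map $\xi:V\to\CH^2(X,1)_\Q$ is injective.
\item If $X$ has Picard number $8$, or if $C$ cannot be defined over $\ol\Q$, the induced map $V\to\CH^2(X,1)_\ind\otimes\Q$ is injective.
\end{enumerate}
\end{thm}

\begin{rem}\label{bielliptic}
We cannot take $U=\Mc^\circ$. If $f$ is even in $Z_1$, then $(Z_1,W)\mapsto(-Z_1,-W)$ is a symplectic involution of $X$. It acts trivially on $\CH_0(X)$ by \cite{Voi12}. By \cite{BS83}, a multiple of the difference between its graph and the diagonal is supported on the product of a curve and $X$. So it acts trivially on $\CH^2(X,1)_\ind\otimes\Q$. But it moves some bitangent, so it acts non-trivially on $V$. These quartics form an irreducible 4-dimensional subvariety of $\Mc$. It meets $\Mc^\circ$, as it contains the Klein quartic.
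\end{rem}

\subsection{Normal functions}
A \textit{marked family} is a smooth irreducible variety $T$ with a morphism to $\Fc^\circ$ and a trivialization of the cover of marked pairs. The spaces $H$ form a variation $\Hc$ on $T$. Each $b\in V$ gives a cycle $\xi(b)$ on the total space, with restriction $\xi_s(b)$ to the fiber $X_s$.

For a marked pair, the $(-1)$-eigenspaces of $\iota^*$ in the localization sequence give
\[
0\to H(2)\to H^2(X\setminus(E\cup E'),\Q(2))^{\iota=-1}\to H_1(E\cup E',\Q)\to0 .
\]
The last term is a line, generated by the class of $\xi(l,l',Q)$ with supports in $E\cup E'$. This extension is the regulator of the cycle, both in the Hodge and in the $\ell$-adic realization (\cite{Jan90} \S9). Taking the sum over a basis of $V$ and pushing out, we get an extension
\begin{equation}\label{ext}
0\to\Hc(2)\to\Ec\to V\to0
\end{equation}
of variations on $T$, and its $\ell$-adic version $\Ec_\ell$. Let $\cl:V\to H^1(T,\Hc)$ be the connecting map. It is $\Q(i)$-linear, since $\cl(b)$ is the Leray component of the cohomology class of $\xi(b)$. In Hodge theory we drop the Tate twist, so that $V$ has type $(2,2)$.

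Locally on $T(\C)$, choose a generator $\omega$ of $F^2\Hc$, a flat rational splitting $a\mapsto e_a$ of (\ref{ext}), and a holomorphic splitting $a\mapsto e_a^F\in F^2\Ec$. For $a\in V_\C$, put $\nu_a=e_a^F-e_a$. This is a holomorphic function with values in $H_\C$, a local lift of the normal function. Griffiths transversality gives
\begin{equation}\label{horiz}
\pair{d\nu_a}{\omega}=0 .
\end{equation}
For $b\in V$, we use the following properties of the regulator.
\begin{enumerate}[(R1)]
\item If $\xi_s(b)=0$, then $\nu_b(s)\in H+\C\omega$. If moreover the family and $s$ are defined over a number field, $b$ lifts to a Galois invariant vector of $\Ec_{\ell,s}$.
\item If $\xi_s(b)$ is decomposable, then $\nu_b(s)\in H+\Lambda_\C+\C\omega$, where $\Lambda=H\cap\NS(X_s)_\Q$.
\end{enumerate}

\subsection{Independence in the family}
Let $\Gamma$ be the monodromy group of the cover of marked pairs. It is the same over $\Fc$ and over $\Fc^\circ$, and it acts $\Q(i)$-linearly on $V$. For a bitangent $l$, let $\Gamma_l$ be its stabilizer, and let $V_l\subset V$ be the sum of the 27 lines involving $l$.

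\begin{lem}\label{irred}
The representation $V_l$ of $\Gamma_l$ is irreducible over $\Q(i)$.
\end{lem}
\begin{proof}
The group $\Gamma$ acts on the bitangents as $\Sp$, and $\Gamma_l$ acts on the other 27 bitangents as $W(E_6)$ acts on the 27 lines (\cite{Har79}). The latter action is primitive, since its subdegrees are $1,10,16$. The normal subgroup of $\Gamma$ fixing all bitangents acts on the 27 lines of $V_l$ by characters. By primitivity, these are all equal or all distinct. In the second case $V_l$ is irreducible. So it is enough to find two different characters for one $l$.

Take four general lines $l_0,\dots,l_3$, identified with linear forms, with $l_0=Z_1$ and $l_1=Z_2$. Let $q$ be a general quadratic form vanishing at $P=l_0\cap l_1$, and put
\[
f_\tau=(q+\tau Z_0^2)^2-l_0l_1l_2l_3 .
\]
The curve $f_0=0$ has a node at $P$, and is smooth elsewhere by Bertini's theorem. In affine coordinates at $P$, the quadratic part of $f_\tau$ in $(z_1,z_2,\tau)$ is $(\tau+\alpha z_1+\beta z_2)^2-\gamma z_1z_2$ with $\gamma\ne0$. It is non-degenerate, so the family is locally of the form $xy=\tau^2$. Hence the monodromy around $\tau=0$ is the square of a Dehn twist, and acts trivially on $H^1(C,\Z/2)$. It therefore fixes the theta characteristics, and so it fixes all bitangents.

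The $l_j$ are bitangents for $\tau\ne0$. Over $P$ we have $W^4=\tau^2$, so the monodromy sends $(l_0,l_1,Q)$ to $(l_0,l_1,\iota Q)=-(l_0,l_1,Q)$. It fixes the marked pairs over $l_0\cap l_2$, because $f_0$ does not vanish there.
\end{proof}

\begin{prop}\label{generic}
For a marked family $T$ dominating $\Mc$, the map $\cl:V\to H^1(T,\Hc)$ is injective.
\end{prop}
\begin{proof}
A dominant base change does not affect the kernel, since its image in the fundamental group has finite index. Using $\mathrm{GL}_3\times T\to\Fc^\circ$, we may thus assume that $T$ is the Galois cover of $\Fc^\circ$ with group $\Gamma$. Then $\ker(\cl)$ is a $\Gamma$-stable $\Q(i)$-subspace.

A dimension count shows that the forms with an inflection bitangent make up a divisor in $\Fc$, while those with two have codimension at least 2. Take $f_0=Z_1^4+Z_2c\in\Fc$, with $c$ a cubic form, whose only inflection bitangent is $l=\{Z_2=0\}$. Put $f_\tau=(Z_1^2-\tau Z_0^2)^2+Z_2c$, and trivialize the marked pairs over an \'etale neighborhood of $\tau=0$. Let $\del(b)\in H^2(X_0,\Q)$ be the class of the boundary of $\xi(b)$ at $\tau=0$. It is the residue of the cohomology class of $\xi(b)$ over the punctured disc. So $\del$ vanishes on $\ker(\cl)$.

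We compute $\del$ as in \cite{Sre24}. The conics over the bitangents other than $l$ stay smooth and contribute nothing. Thus $\del$ factors through the projection $p_l:V\to V_l$. One of the conics over $l$ sweeps out the smooth surface $(Z_1-W)(Z_1+W)=\tau Z_0^2$. Its central fiber is a union of lines $R\cup\iota R$. For a marked pair $(l,l',Q)$ with $Q$ on this surface, the section $Q$ meets only one of them, say $R$. By anti-invariance,
\[
\mathrm{div}(g/\iota^*g)=2(\iota Q-Q)+k(\iota R-R)
\]
for some $k$. Intersecting with $R$ on this surface gives $-2+2k=0$. Hence $\del(l,l',Q)=\frac12[\iota R-R]$. This is non-zero, since $(\iota R-R)^2=-6$ on $X_0$.

So $p_l(\ker(\cl))$ is a proper subrepresentation of $V_l$, and it vanishes by Lemma \ref{irred}. By transitivity, the same holds for every bitangent. Thus $\ker(\cl)=0$.
\end{proof}

\subsection{Choice of the base}\label{base}
Take a 6-dimensional marked family over a number field which dominates $\Mc$, and over which $\mu_{21}$ and $H^2(X_s,\Z/21)$ are constant. We spread it out and apply de Jong's theorem on alterations (\cite{dJ96} Theorem 8.2). We obtain a number field $K\subset\C$ containing $i$ and the following data, which are fixed from now on.
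\begin{itemize}
\item A regular scheme $\Sf$, projective and flat over $\mathcal O_K$, whose generic fiber $\ol S$ is geometrically irreducible of dimension 6.
\item A strict normal crossings divisor $\Df=\bigcup_j\Df_j$ containing the fibers over $2,3,7$, such that all intersections of horizontal components are flat over $\mathcal O_K$. Its generic fiber is denoted by $D$.
\item A marked family as above on $S=\ol S\setminus D$, such that the $K3$ surfaces and the pairs of conics extend over $\Sf\setminus\Df$ as a smooth family with relative normal crossings divisors.
\end{itemize}

\section{Transcendental points}
In this section, we show that the relations which hold along a curve in $S$ are confined to a proper subvariety.

\subsection{Monodromy on subvarieties}
\begin{lem}\label{bigmon}
Let $s\in S(\C)$ be very general. Let $Y$ be the smooth locus of an irreducible subvariety of positive dimension through $s$. Then the algebraic monodromy group of $\Hc|_Y$ is $\SL_7$, and $\cl:V\to H^1(Y,\Hc)$ is injective.
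\end{lem}
\begin{proof}
Let $0\neq b\in V$. A lift of $b$ to a rational vector in $F^2\Ec_s$ is unique, since $H\cap F^2=0$. If a flat rational lift lay in $F^2$ on an open subset of $S(\C)$, it would therefore be monodromy invariant, contrary to Proposition \ref{generic}. So for very general $s$, no $b\ne0$ has such a lift, and $s$ is Hodge generic for $\Hc$. Very general points of $Y$ inherit these two properties. We may also assume that $s$ is isolated in its fiber over $\Mc$.

The algebraic monodromy group of $\Hc|_Y$ is normal in the derived generic Mumford--Tate group (\cite{And92} Theorem 1), hence in $\SL_7$. It is non-trivial because the period map is not constant on $Y$. So it is $\SL_7$, and $H^0(Y,\Ec)$ injects into $V$, with image $\ker(\cl)$. By the theorem of the fixed part (\cite{SZ85}), $H^0(Y,\Ec)$ is a mixed Hodge substructure of each fiber. Thus it lies in $F^2$, and so it is zero.
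\end{proof}

\subsection{Exceptional discs}
\begin{defn}
An embedded holomorphic disc in $S(\C)$ is \textit{exceptional} if there are $a\in V_\C\setminus V_+$, a linear subspace $\Lambda\subset H_-$ and $u\in H_-$ such that
\begin{equation}\label{exc}
\pair{\omega}{\Lambda}=0\quad\text{and}\quad\nu_a^-\in u+\Lambda
\end{equation}
at every point of the disc.
\end{defn}

\begin{prop}\label{discs}
The union of the exceptional discs is not Zariski dense in $S$.
\end{prop}
\begin{proof}
First, we show that the Zariski closure of an exceptional disc does not contain a point as in Lemma \ref{bigmon}. Suppose that it does. Let $Y$ be its smooth locus, and shrink the disc so that it lies in $Y$. Let $G$ and $O$ be as in Theorem \ref{AS}. Since $a\notin V_+$, the class of $a$ in $H^1(Y,\Hc_-)$ is non-zero. By Lemmas \ref{transl} and \ref{bigmon}, $G$ acts transitively on the target of the equivariant map
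\[
O\to\P(H_+)\times H_-,\qquad F^\bullet\mapsto([\omega],\nu_a^-).
\]
So (\ref{exc}) defines a subset of $O$ of codimension $\dim\Lambda+(7-\dim\Lambda)=7$. This contradicts Theorem \ref{AS}, as $\dim Y\le6$.

Next, consider the variety of triples $(s,\Lambda,e)$, where $\Lambda\subset\Hc_{-,s}$ is a subspace and $e\in\Ec_{s,\C}$ has image outside $V_+$. The Gauss--Manin connection defines an algebraic foliation on it, whose leaves are locally isomorphic to $S(\C)$. Let $Z$ be the closed subvariety defined by
\[
\pair{F^2\Hc_s}{\Lambda}=0,\qquad e\in F^2\Ec_s+\Hc_{+,s}+\Lambda .
\]
On the leaf $e=e_a+u$, these are the conditions (\ref{exc}). Let $Z'$ be the set of $p\in Z$ which are not isolated in the intersection of $Z$ with the leaf through $p$. Then $p\in Z'$ if and only if, for every $k$, the local ring of this intersection has length at least $k$ modulo the $k$-th power of its maximal ideal. For each $k$, this is an upper bound on the rank of a matrix of derivatives of the equations of $Z$ along the foliation. Hence $Z'$ is Zariski closed.

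The image of $Z'$ in $S$ is constructible and contains all exceptional discs. Each of its points lies on an irreducible germ of an analytic curve satisfying (\ref{exc}), hence in the Zariski closure of an exceptional disc. By the first step, the image contains no very general point. So it is not Zariski dense.
\end{proof}

\begin{prop}\label{transc}
Let $s\in S(\C)\setminus S(\ol K)$. If $\xi_s(b)$ is decomposable for some $0\ne b\in V$, then $s$ lies on an exceptional disc.
\end{prop}
\begin{proof}
The Zariski closure of $s$ over $\ol K$ has positive dimension and is smooth at $s$. Take a disc in it through $s$. All but countably many points of the disc are conjugate to $s$ under $\mathrm{Aut}(\C/\ol K)$, so $\xi(b)$ is decomposable at these points. By (R2), each of them satisfies (\ref{exc}) with $a=b$ and with $(\Lambda,u)$ in a fixed countable set. One pair $(\Lambda,u)$ occurs at uncountably many points, and then (\ref{exc}) holds on the whole disc.
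\end{proof}

\section{The real regulator}
For $a\in V_\R$, let $r_a$ be the $(1,1)$-component of $\theta=\mathrm{Im}\,\nu_a$. It does not depend on the splittings, so it is a real analytic section on $S(\C)$, linear in $a$. Its Hodge norm is given by
\begin{equation}\label{norm}
\|r_a\|^2=-\pair{r_a}{r_a}=-\pair{\theta}{\theta}+\frac{2|\pair{\theta}{\omega}|^2}{\pair{\omega}{\ol\omega}} .
\end{equation}
By (R1), $\xi_s(b)=0$ implies $r_b(s)=0$. In this section, we fix $0\ne a\in V_\R$. Note that $a$ lies in neither $V_+$ nor $V_-$.

\subsection{Plurisubharmonicity}
\begin{prop}\label{psh}
The function $\phi=\sqrt{1+\|r_a\|^2}$ is plurisubharmonic on $S(\C)$, and strictly plurisubharmonic near some point.
\end{prop}
\begin{proof}
Restrict to a disc with coordinate $z$, and write $\del=\del/\del z$. We may add a holomorphic multiple of $\omega$ to $\nu=\nu_a$. Using (\ref{horiz}), we can arrange in this way that $\theta(0)$ and $\nu'(0)$ are of type $(1,1)$. The last term of (\ref{norm}) is non-negative and now vanishes at $0$. So at $z=0$ we have
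\[
\del\ol\del\|r_a\|^2\ge-\del\ol\del\pair{\theta}{\theta}=\tfrac12\|\nu'\|^2,\qquad
\bigl|\del\|r_a\|^2\bigr|=|\pair{r_a}{\nu'}|\le\|r_a\|\,\|\nu'\| .
\]
It follows that
\begin{equation}\label{levi}
\del\ol\del\phi\ge\frac{\|\nu'\|^2}{4\phi}-\frac{\|r_a\|^2\|\nu'\|^2}{4\phi^3}=\frac{\|\nu'\|^2}{4\phi^3}\ge0 .
\end{equation}

Suppose that the Levi form of $\phi$ is everywhere degenerate. On an open set where its rank is constant, its kernel defines a foliation by complex submanifolds of positive dimension. The normalization above does not change $\nu^-$, so $\nu^-$ is constant along the leaves by (\ref{levi}). Thus the open set is covered by exceptional discs with $\Lambda=0$. This contradicts Proposition \ref{discs}.
\end{proof}

\subsection{The zero set}
\begin{prop}\label{zero}
The zero set of $r_a$ is contained in a countable union of locally closed complex submanifolds of dimension at most $5$.
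\end{prop}
\begin{proof}
The zero set is real analytic. So it is a countable union of images of real balls, under maps $j$ which extend holomorphically to the corresponding complex balls. If $j$ has rank at most 5 everywhere, its image is a countable union of submanifolds of the required kind. Otherwise $j$ has rank 6 at a real point. Restricting to six of the coordinates, we get an open embedding $j$ of a ball in $\C^6$ with $r_a(j(z))=0$ for real $z$. We show that this is impossible.

Let $S^c$ be the complex conjugate variety. It has the same underlying space as $S$, and carries the variation of the conjugate family, namely $\Ec$ with the filtration $\ol F{}^\bullet$. Consider the direct sum $\Ec_1\oplus\Ec_2$ of the two variations on $S\times S^c$, and the 6-dimensional complex submanifold $B=\{(j(z),j(\ol z))\}$. On $B$ we have the holomorphic functions
\[
\omega_1=\omega(j(z)),\quad\nu_1=\nu_a(j(z)),\quad\omega_2=\ol{\omega(j(\ol z))},\quad\nu_2=\ol{\nu_a(j(\ol z))} .
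\]
The relation
\begin{equation}\label{realrel}
\nu_1-\nu_2\in\C\omega_1+\C\omega_2
\end{equation}
holds for real $z$, hence on $B$. Let $Y$ be the smooth locus of the Zariski closure of $B$. We shrink $B$ so that it lies in $Y$, and let $G$ and $O$ be as in Theorem \ref{AS}. Since $Y$ dominates both factors, the four $G$-modules $H_{1,\pm}$, $H_{2,\pm}$ are irreducible. By Proposition \ref{generic}, the class of $(a,a)$ is non-zero in each of them.

The modules $H_{1,+}$ and $H_{2,+}$ are not isomorphic. Indeed, an isomorphism would be unique up to a scalar, hence of pure Hodge type by the theorem of the fixed part on a finite cover of $Y$. But the Hodge numbers $(1,6,0)$ and $(0,6,1)$ are not shifts of each other. By Lemma \ref{transl}, the group $G_u$ translates $(\nu_1^+,\nu_2^+)$ arbitrarily, and it fixes $\omega_1$ and $\omega_2$. Since (\ref{realrel}) implies $\nu_1^+-\nu_2^+\in\C\omega_1$, it has codimension at least 6 in every $G_u$-orbit, hence in $O$. Theorem \ref{AS} gives $\dim Y\ge12$, so $Y=S\times S^c$.

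Now the four modules are pairwise non-isomorphic, so $G_u$ translates $(\nu_1,\nu_2)$ arbitrarily. Then (\ref{realrel}) has codimension 12 in $O$. This contradicts Theorem \ref{AS}.
\end{proof}

\section{Algebraic points}
In this section, we prove Theorem \ref{main} using the following height bound. Its proof occupies Sections \ref{local} and \ref{last}. Heights are absolute and logarithmic, and boundedness refers to an ample line bundle on $\ol S$.

\begin{prop}\label{height}
Let $0\ne a\in V_\R$. There are a non-empty Zariski open subset $S'\subset S$ and a neighborhood of $a$ in $V_\R$ with the following property. The points $s\in S'(\ol K)$ such that $\xi_s(b)=0$ for some $b\in V$ in this neighborhood have bounded height.
\end{prop}

\subsection{Proof of the main theorem}
\begin{thm}\label{alg}
The points $s\in S(\ol K)$ at which $\xi_s:V\to\CH^2(X_s,1)_\Q$ is not injective are not Zariski dense.
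\end{thm}
\begin{proof}
Otherwise there is a sequence $(s_k)$ of such points with only finitely many terms in each proper closed $K$-subvariety. Choose $0\ne b_k\in V$ with $\xi_{s_k}(b_k)=0$. After scaling and passing to a subsequence, $b_k$ converges to some $0\ne a\in V_\R$. By Proposition \ref{height}, the $s_k$ have bounded height. We may assume that they lie in an affine open $K$-subvariety $S'\subset S$.

Let $\mu_k$ be the uniform probability measure on the $\mathrm{Gal}(\ol K/K)$-orbit of $s_k$. For a closed embedding $x$ of $S'$ in an affine space, the integrals $\int\log^+\|x\|\,d\mu_k$ are bounded, because the heights are. So we may assume that $\mu_k$ converges weakly to a probability measure $\mu$ on $S'(\C)$. Since $r_{b_k}$ vanishes at all conjugates of $s_k$, the measure $\mu$ is supported on the zero set of $r_a$. By Proposition \ref{zero}, there is a holomorphic map $j$ from a neighborhood of the closed unit polydisc $\Delta\subset\C^5$ to $S'(\C)$ such that
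\[
\delta=\mu\bigl(j(\tfrac12\Delta)\bigr)>0 .
\]

We construct an auxiliary polynomial by the box principle. Take algebraically independent $x_1,\dots,x_6\in K[S']$ and a large integer $A$. Below, $c_1$ and $c_2$ do not depend on $A$, $d$ or $k$. There are $2^{d^7}$ polynomials in $x_1,\dots,x_6$ with partial degrees less than $d$ and coefficients in $\{1,\dots,2^d\}$. Their pull-backs by $j$ are bounded by $e^{c_1d}$ on $\Delta$, and so are the Taylor coefficients at $0$. There are at most $(Ad)^5$ Taylor coefficients of order less than $Ad$. Up to an error $2^{-Ad}$, they take $\exp(O_A(d^6))$ values together. So for large $d$, two of the polynomials agree to this precision. Their difference $P\neq 0$ satisfies
\[
|P|<e^{c_1d}\,2^{-Ad/2}
\]
on $j(\frac12\Delta)$, hence on an open neighborhood of it.

For large $k$, this neighborhood has $\mu_k$-measure at least $\delta/2$, and $P(s_k)\ne0$. Therefore
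\[
\frac{\delta}{2[K:\Q]}\Bigl(\frac{A\log2}{2}-c_1\Bigr)d\le h\bigl(P(s_k)^{-1}\bigr)=h(P(s_k))\le c_2d,
\]
where the last inequality holds because the $s_k$ have bounded height. This is false for large $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Remove from $S_\C$ the Zariski closures of the sets in Proposition \ref{discs} and Theorem \ref{alg}. Let $U$ be a non-empty Zariski open subset of $\Mc^\circ$ contained in the image of the rest, and lift $C\in U(\C)$ to a point $s$ there. If $s\notin S(\ol K)$, both maps are injective by Proposition \ref{transc}. If $s\in S(\ol K)$, then $C$ is defined over $\ol\Q$, and (1) holds by Theorem \ref{alg}. If moreover the Picard number is 8, then $\iota^*$ acts trivially on the decomposable cycles. Since it acts by $-1$ on $\xi(V)$, (2) follows from (1).
\end{proof}

The condition on the Picard number can be checked on the bitangents, by an argument modeled on Zarhin's method for Jacobians (\cite{Zar00}).

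\begin{cor}\label{galois}
Let $C\in U(\C)$ be defined by a form over a number field $k$. If the Galois group of its bitangents over $k$ is $\Sp$, the bitangent cycles generate a subgroup of rank $756$ in $\CH^2(X,1)_\ind$. In particular, this holds for a set of density one of quartic forms over $\Z$, ordered by the size of the coefficients.
\end{cor}
\begin{proof}
We show that the Picard number is 8. Since $\Sp$ is simple, we may assume $i\in k$. The quotient $\Pi$ of $H^2(X_{\ol k},\Z_2(1))$ by its $\iota$-invariant part is free of rank 7 over $\Z_2[i]$. By unimodularity, it surjects onto the discriminant group of the invariant part, which is $\mathrm{Pic}(X/\iota)/2$. Here $\sigma$ acts as the Geiser involution, so the coinvariants are the quotient by the canonical class. Comparing dimensions, we get $\Pi/(1-i)\Pi\simeq(E_7/2E_7)^\vee$.

The Galois group acts on this space as $W(E_7)/\pm1\simeq\Sp$, with composition factors of dimensions 1 and 6. An invariant linear form on $E_7/2E_7$ is constant on the roots. It is zero, since some root is a sum of two roots. Hence every proper non-zero submodule of $\Pi/(1-i)\Pi$ has dimension 6. If the Picard number were greater than 8, the algebraic and transcendental parts of $\Pi\otimes\Q$ would give two such submodules with dimensions adding up to 7, which is impossible. The last assertion follows from \cite{Har79} and Hilbert's irreducibility theorem.
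\end{proof}

\subsection{Local monodromy}\label{local}
For $x\in\Sf$, let $I$ and $J$ index the horizontal and the vertical components of $\Df$ through $x$, and let $t_j$ be their local equations. Choose $\ell\in\{3,7\}$ invertible at $x$. By Section \ref{base}, $\Ec_\ell$ is lisse on $\Sf\setminus\Df$ with pro-$\ell$ monodromy. By Abhyankar's lemma, its local monodromy at $x$ factors through $\Z_\ell(1)^{I\cup J}$. It is quasi-unipotent, and in fact unipotent because of the level structure. So it is given by commuting logarithms $N_j:\Ec_\ell\to\Hc_\ell(1)$, which are skew-adjoint on $\Hc_\ell$. Up to isomorphism, these data depend only on the connected stratum of $\Df$ containing $x$. We write $N(\lambda)=\sum_j\lambda_jN_j$ and $|\lambda|=\sum_j|\lambda_j|$.

\begin{lem}\label{square}
We have $N_jN_k=0$ on $\Hc_\ell$ for all $j,k\in I\cup J$.
\end{lem}
\begin{proof}
Each of $N_j$ and $N_j+N_k$ ($j\ne k$) is the logarithm $N$ of the monodromy at a divisorial valuation of $K(S)$; for the second one, blow up $\Df_j\cap\Df_k$. So it suffices to show $N^2=0$ on $\Hc_\ell$.

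Let $P$ be the primitive part of $H^2(X,\Q_\ell(1))$ for the geometric generic fiber $X$. By \cite{Del72} Proposition 6.5, there is an abelian variety $A$ over a finite extension of $K(S)$ such that the even Clifford algebra $C^+(P)$ is Galois equivariantly isomorphic to the commutant of a ring of endomorphisms of $A$ in $\mathrm{End}\,H^1(A,\Q_\ell)$. The logarithm $N_A$ of the monodromy on $H^1(A,\Q_\ell)$ lies in this commutant, and $N_A^2=0$ by Grothendieck's semistable reduction theorem. Let $n\in\bigwedge^2P\subset C^+(P)$ correspond to $N\in\mathfrak{so}(P)$. Then $n$ and $N_A$ induce the same derivation of $C^+(P)$. This algebra is central simple, as $\dim P=21$, and both elements have trace zero. Hence $n=N_A$. The degree 4 part of $n^2=0$ is $n\wedge n=0$, so $N$ has rank at most 2.

On $\Hc_\ell$, the nilpotent map $N$ is linear over $\Q_\ell(i)$, which is a quadratic field extension for our $\ell$. It has rank at most 1 over this field, so its square is zero.
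\end{proof}

Now let $x$ be a complex point of $\ol S$, for any embedding of $K$, and use the same notation for the topological monodromy. By admissibility (\cite{SZ85}, \cite{Kas86}), there is a limit mixed Hodge structure on $\Ec$ for which all $N_j$ have type $(-1,-1)$. By Lemma \ref{square}, its weight filtration is
\[
0=M_0\subset M_1\subset M_2=M_1^\perp\subset M_3=H\subset M_4=\Ec .
\]
So $N_jN_k=0$ on $\Ec$, and the images of the $N_j$ lie in $M_2$. The cup product is negative semidefinite on the sum of these images. Indeed, if $M_1\ne0$, then $M_1$ is isotropic and $\sigma$-stable, hence of dimension 2, and $M_1^\perp$ is negative semidefinite. If $M_1=0$, the limit on $H$ is pure and polarized, and the images have type $(1,1)$. Thus we can define
\[
\psi_x(\lambda,a)=\sqrt{-\pair{N(\lambda)e_a}{N(\lambda)e_a}}\qquad(\lambda\in\R^I,\ a\in V_\R).
\]
This does not depend on the lift $e_a$, and it is a seminorm in each variable.

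For $b\in V$, the rational numbers $\pair{N_je_b}{N_ke_b}$ can be computed in $\Hc_\ell(1)$. So $\psi_x$ depends only on the connected component of $\bigcap_{j\in I}\Df_j$ containing $x$. As these components are flat over $\mathcal O_K$, this defines $\psi_x$ for every $x\in\Sf$. There are finitely many such functions, and passing to a more general point amounts to setting some $\lambda_j$ equal to zero.

The next two lemmas show that a relation $b$ makes $\psi_x(\,\cdot\,,b)$ small at every place.

\begin{lem}\label{arch}
Let $x$ be a complex point of $\ol S$, and put $\lambda_j=-\log|t_j|$. Near $x$, and uniformly for bounded $a\in V_\R$, we have
\[
4\pi^2\|r_a\|^2=\psi_x(\lambda,a)^2+O(1+|\lambda|).
\]
\end{lem}
\begin{proof}
Write $t_j=e^{2\pi iz_j}$ with $\mathrm{Re}\,z_j$ bounded, and put $y_j=\mathrm{Im}\,z_j=\lambda_j/2\pi$. By admissibility, we can choose
\[
\omega=e^{N(z)}\omega_0,\qquad\nu_a=e^{N(z)}(e_a+\nu_0)-e_a,
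\]
where $\omega_0$ and $\nu_0$ are holomorphic at $x$, $\omega_0(x)\ne0$, and $\nu_0$ is linear in $a$. Then $\theta=w+O(1)$ with $w=N(y)(e_a+\mathrm{Re}\,\nu_0)$. Hence
\[
-\pair{\theta}{\theta}=\psi_x(y,a)^2+O(1+|y|).
\]

It remains to bound the last term of (\ref{norm}). Let $I_1$ be the set of $j$ with $N_j|_H\ne0$, and put $\tau=1+\sum_{j\in I_1}y_j$. For $j\notin I_1$, (\ref{horiz}) gives $\pair{N_je_a}{\omega_0}=O(|t_j|)$. Since $\pair{w}{\omega}=\pair{w}{\omega_0}$ and $\omega=O(\tau)$, we get $\pair{\theta}{\omega}=O(\tau)$. On the other hand,
\[
\pair{\omega}{\ol\omega}=\pair{\omega_0}{\ol\omega_0}+\sum_{j\in I_1}2i\pair{N_j\omega_0}{\ol\omega_0}\,y_j .
\]
If $I_1$ is empty, this is positive at $x$. Otherwise, $\omega_0(x)$ and its conjugate form a basis of $H/M_2$, which is polarized by every positive combination of the $N_j$. So the coefficients of the $y_j$ are non-negative at $x$, and they are non-zero because $N_j|_H\ne0$. In both cases $\pair{\omega}{\ol\omega}\gg\tau$ near $x$. Thus the last term of (\ref{norm}) is $O(\tau)$.
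\end{proof}

\begin{lem}\label{nonarch}
Let $s\in S(\ol K)$ and $b\in V$ satisfy $\xi_s(b)=0$. Let $v$ be a finite place of $K(s)$ at which $s$ reduces to $x\in\Sf$. Put $\lambda=(-\log|t_j(s)|_v)_{j\in I}$ and $\kappa=(-\log|t_k(s)|_v)_{k\in J}$. Then
\[
\psi_x(\lambda,b)^2\le c\,|\lambda|\,|\kappa|,
\]
where $c$ depends only on a bound for $b$ in $V_\R$.
\end{lem}
\begin{proof}
For each of the finitely many strata, fix a linear splitting $b\mapsto e_b\in\Ec_\ell$, and put $w_j=N_je_b$. The inertia group at $v$ acts with logarithm $N=\sum_{j\in I\cup J}n_jN_j$, where $n_j=\mathrm{ord}_v\,t_j(s)$. By (R1), $Ne_b=Nu$ for some $u\in\Hc_\ell(2)$. Lemma \ref{square} gives $Nw_j=N_jNu=0$, and so
\[
\pair{w_j}{Ne_b}=\pair{w_j}{Nu}=-\pair{Nw_j}{u}=0 .
\]
Multiplying by $n_j$ and summing over $j\in I$, we obtain
\[
\psi_x\bigl((n_j)_{j\in I},b\bigr)^2=\sum_{j\in I,\,k\in J}n_jn_k\pair{w_j}{w_k}\quad\text{in }\Q_\ell .
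\]
The left-hand side is rational. Apply a fixed $\Q$-linear retraction $\Q_\ell\to\Q$. The $\pair{w_j}{w_k}$ become finitely many rational quadratic forms in $b$, which are bounded on bounded sets. The lemma follows by homogeneity.
\end{proof}

\subsection{Proof of Proposition \ref{height}}\label{last}
Fix $0\ne a\in V_\R$. For $m\ge1$, let $\Jc_m$ be the fractional ideal on $\Sf$ whose stalk at $x$ is generated by the monomials $t^\alpha$, $\alpha\in\Z^I$, such that
\begin{equation}\label{mono}
-\alpha\cdot\lambda\le m\,\psi_x(\lambda,a)\quad\text{for all }\lambda\in\R_{\ge0}^I .
\end{equation}
These exponents are bounded below by $-c_3m$ for an integer $c_3$, so finitely many monomials generate. Since $\psi_x$ is Lipschitz, an exponent satisfying (\ref{mono}) on a face of $\R^I_{\ge0}$ can be completed by large entries to one satisfying (\ref{mono}) everywhere. Hence the generators at $x$ also generate near $x$, and $\Jc_m$ is coherent.

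We turn Proposition \ref{psh} into an algebraic statement by the standard $L^2$ method.

\begin{lem}\label{section}
There are $m\ge1$ and an ample line bundle $L$ on $\ol S$ such that $H^0(\ol S,\Jc_m\otimes L^{-1})\ne0$.
\end{lem}
\begin{proof}
Dimensions of spaces of sections can be computed over $\C$. Let $\mathcal A_m$ be the space of holomorphic 6-forms $\eta$ on $S(\C)$ with $\int|\eta|^2e^{-2m\phi}<\infty$. We first show $\dim\mathcal A_m\gg m^6$.

Take coordinates $z$ centered at a point $s_0$ where $\phi$ is strictly plurisubharmonic. Let $\chi$ be a cut-off function with small support, equal to 1 near $s_0$. For small $\varepsilon>0$, the function $\varphi=\phi+\varepsilon\chi\log|z|$ is plurisubharmonic, and it is smooth and strictly plurisubharmonic near the support of $d\chi$. Let $\beta$ be a polynomial 6-form in $z$. By the H\"ormander--Demailly theorem (\cite{Dem82}) on an affine neighborhood of $s_0$, we can solve $\ol\del u=\ol\del(\chi\beta)$ with $\int|u|^2e^{-2m\varphi}<\infty$. Then $u$ is holomorphic near $s_0$, and vanishes there to order greater than $\varepsilon m-6$. The holomorphic form $\chi\beta-u$ is locally $L^2$ on $S(\C)$, so it extends to an element of $\mathcal A_m$. Thus $\mathcal A_m$ realizes all jets of order at most $\varepsilon m-6$ at $s_0$.

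Next, expand $\eta\in\mathcal A_m$ in a Laurent series in the $t_j$ near $x\in D(\C)$, with respect to a generator of $\Omega^6_{\ol S}(D)$. By Lemma \ref{arch}, $\phi\le\psi_x(\lambda,a)+c_4\sqrt{1+|\lambda|}$. If $t^\alpha$ occurs in $\eta$, Parseval's identity shows that
\[
\exp\bigl(-2\alpha\cdot\lambda-2m\psi_x(\lambda,a)-2mc_4\sqrt{1+|\lambda|}\bigr)
\]
is integrable on a translate of $\R^I_{\ge0}$. If (\ref{mono}) failed, it would fail on an open cone, and the integral would diverge. So by GAGA,
\[
\mathcal A_m\subset H^0\bigl(\ol S_\C,\Jc_m\otimes\Omega^6_{\ol S}(D)\bigr).
\]

Finally, take a smooth very ample divisor $A$ over $K$ such that $A+D$ has normal crossings. Let $\Sigma_k$ be the space of sections of $\Jc_m\otimes\Omega^6_{\ol S}(D-kA)$. Division by an equation of $A$ does not change the exponents $\alpha$, so $\Sigma_{k+1}$ is the kernel of the restriction map
\[
\Sigma_k\to H^0\bigl(A,\Omega^6_{\ol S}((c_3m+1)D-kA)|_A\bigr).
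\]
The target has dimension $O(m^5)$, uniformly in $k\ge0$. Fix $k$ such that the inverse $L$ of $\Omega^6_{\ol S}(D-kA)$ is ample. Then $\dim\Sigma_k\ge\dim\mathcal A_m-O(m^5)>0$ for large $m$.
\end{proof}

Let $\eta$ be a non-zero section as in Lemma \ref{section}, and let $S'\subset S$ be the open set where it does not vanish. Extend $L$ to $\Sf$, and choose smooth metrics at the infinite places. After multiplying by an integer, we may assume that $\eta$ is a section of $\Jc_m\otimes L^{-1}$ on $\Sf$. For each embedding of $K$, cover $\ol S(\C)$ by finitely many small neighborhoods of points $x$ as in Lemma \ref{arch}.

Let $s\in S'(\ol K)$ satisfy $\xi_s(b)=0$, and let $v$ be a place of $K(s)$. We normalize $|\cdot|_v$ to extend the usual absolute value on $\Q$. If $v$ is finite, let $x$ be the reduction of $s$. If $v$ is infinite, let $x$ be the center of one of the neighborhoods containing $s$. Put $\lambda_v=(-\log|t_j(s)|_v)_{j\in I}$. Then $|\lambda_v|$ is a local height of $s$ for $D$, up to $O(1)$ at the infinite places. By (\ref{mono}),
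\begin{equation}\label{upper}
\log\|\eta(s)\|_v\le m\,\psi_x(\lambda_v,a)+O(1),
\end{equation}
where the $O(1)$ occurs only at the infinite places.

Let $\varepsilon>0$, and let $n_0$ be the product of the residue characteristics of the vertical components of $\Df$. At an infinite place, we apply Lemma \ref{arch} to $b$, using $r_b(s)=0$. At a finite place, we apply Lemma \ref{nonarch}, using $|\kappa|\le-\log|n_0|_v$. In both cases we get, for $b$ in a bounded neighborhood of $a$,
\[
\psi_x(\lambda_v,b)\le\varepsilon|\lambda_v|+c_\varepsilon\gamma_v,
\]
where $\gamma_v=1$ for infinite $v$ and $\gamma_v=-\log|n_0|_v$ for finite $v$. If $b$ is close enough to $a$, we also have $\psi_x(\lambda,a-b)\le\varepsilon|\lambda|$ for all $x$ and $\lambda$. Hence
\[
\psi_x(\lambda_v,a)\le2\varepsilon|\lambda_v|+c_\varepsilon\gamma_v .
\]

We sum (\ref{upper}) over all $v$ with the weights $[K(s)_v:\Q_v]/[K(s):\Q]$. Since $\eta$ is a rational section of $L^{-1}$, the left-hand side adds up to $h_L(s)$. Thus
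\[
h_L(s)\le2m\varepsilon\,h_D(s)+O_\varepsilon(1).
\]
As $L$ is ample, $h_D\le c_5h_L+O(1)$ for some $c_5>0$. The constants $m$ and $c_5$ do not depend on $\varepsilon$. Taking $\varepsilon=1/(4mc_5)$, we conclude that $h_L(s)$ is bounded. This proves Proposition \ref{height}, and completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{BMZ99}

\bibitem[And92]{And92}
Andr\'e, Y.
\textit{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part.}
Compositio Math. \textbf{82} (1992), 1--24.

\bibitem[BT22]{BT22}
Bakker, B.; Tsimerman, J.
\textit{Functional transcendence of periods and the geometric Andr\'e--Grothendieck period conjecture.}
arXiv:2208.05182.

\bibitem[BU24]{BU24}
Baldi, G.; Urbanik, D.
\textit{Effective atypical intersections and applications to orbit closures.}
arXiv:2406.16628.

\bibitem[Blo86]{Blo86}
Bloch, S.
\textit{Algebraic cycles and higher K-theory.}
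Adv. in Math. \textbf{61} (1986), 267--304.

\bibitem[BS83]{BS83}
Bloch, S.; Srinivas, V.
\textit{Remarks on correspondences and algebraic cycles.}
Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem[BMZ99]{BMZ99}
Bombieri, E.; Masser, D.; Zannier, U.
\textit{Intersecting a curve with algebraic subgroups of multiplicative groups.}
Int. Math. Res. Not. (1999), no. 20, 1119--1140.

\bibitem[Chi21]{Chi21}
Chiu, K. C. T.
\textit{Ax--Schanuel for variations of mixed Hodge structures.}
arXiv:2101.10968.

\bibitem[dJ96]{dJ96}
de Jong, A. J.
\textit{Smoothness, semi-stability and alterations.}
Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[Del72]{Del72}
Deligne, P.
\textit{La conjecture de Weil pour les surfaces $K3$.}
Invent. Math. \textbf{15} (1972), 206--226.

\bibitem[Dem82]{Dem82}
Demailly, J.-P.
\textit{Estimations $L^2$ pour l'op\'erateur $\ol\del$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete.}
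Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

\bibitem[GK21]{GK21}
Gao, Z.; Klingler, B.
\textit{The Ax--Schanuel conjecture for variations of mixed Hodge structures.}
arXiv:2101.10938.

\bibitem[GZ26]{GZ26}
Gao, Z.; Zhang, S.-W.
\textit{Rank of normal functions and Betti strata.}
arXiv:2601.11805.

\bibitem[Hab09]{Hab09}
Habegger, P.
\textit{On the bounded height conjecture.}
Int. Math. Res. Not. (2009), no. 5, 860--886.

\bibitem[Har79]{Har79}
Harris, J.
\textit{Galois groups of enumerative problems.}
Duke Math. J. \textbf{46} (1979), 685--724.

\bibitem[Jan90]{Jan90}
Jannsen, U.
\textit{Mixed motives and algebraic K-theory.}
Lecture Notes in Math. \textbf{1400}, Springer, 1990.

\bibitem[Kas86]{Kas86}
Kashiwara, M.
\textit{A study of variation of mixed Hodge structure.}
Publ. Res. Inst. Math. Sci. \textbf{22} (1986), 991--1024.

\bibitem[KT24]{KT24}
Kerr, M.; Tayou, S.
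\textit{On the torsion locus of the Ceresa normal function.}
arXiv:2406.19366.

\bibitem[Kon00]{Kon00}
Kond\=o, S.
\textit{A complex hyperbolic structure for the moduli space of curves of genus three.}
J. Reine Angew. Math. \textbf{525} (2000), 219--232.

\bibitem[MS23]{MS23}
Ma, S.; Sato, K.
\textit{Higher Chow cycles on some $K3$ surfaces with involution.}
arXiv:2309.16132.

\bibitem[Sat24]{Sat24}
Sato, K.
\textit{Higher Chow cycles on $K3$ surfaces attached to plane quartics.}
arXiv:2408.09102.

\bibitem[Sat25]{Sat25}
Sato, K.
\textit{Higher Chow cycles on Eisenstein $K3$ surfaces.}
arXiv:2504.09911.

\bibitem[Sil83]{Sil83}
Silverman, J. H.
\textit{Heights and the specialization map for families of abelian varieties.}
J. Reine Angew. Math. \textbf{342} (1983), 197--211.

\bibitem[Sre24]{Sre24}
Sreekantan, R.
\textit{Motivic cycles on $K3$ double covers of del Pezzo surfaces.}
arXiv:2411.03704.

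\bibitem[SZ85]{SZ85}
Steenbrink, J.; Zucker, S.
\textit{Variation of mixed Hodge structure. I.}
Invent. Math. \textbf{80} (1985), 489--542.

\bibitem[Voi12]{Voi12}
Voisin, C.
\textit{Symplectic involutions of $K3$ surfaces act trivially on $\CH_0$.}
Doc. Math. \textbf{17} (2012), 851--860.

\bibitem[Zar00]{Zar00}
Zarhin, Yu. G.
\textit{Hyperelliptic Jacobians without complex multiplication.}
Math. Res. Lett. \textbf{7} (2000), 123--132.

\end{thebibliography}
\end{document}
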